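\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\let\emptyset=\varnothing
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[A least-squares proof for Folkman numbers]{A least-squares proof of the exponential bound for Folkman numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramsey theory, Folkman's theorem, random graphs, fractional covers}
\subjclass[2020]{05D10 (primary), 05C80 (secondary)}

\begin{abstract}
The Folkman number $f(k;r)$ is the least order of a $K_{k+1}$-free graph all of whose edge colorings with $r$ colors contain a monochromatic $K_k$. R\"odl, Ruci\'nski, and Schacht (2017) bounded it by the exponential of a polynomial in $k$ and $r$, and Balogh and Samotij (2020) sharpened their estimate. Both proofs rest on a hypergraph container theorem.

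We give a short, self-contained proof that $f(k;r)\le R^{20k^2}$, where $R$ is the $r$-color Ramsey number of $K_k$. This implies both earlier bounds. The container theorem is replaced by one elementary inequality about the shortest vector of a convex set.
\end{abstract}

\maketitle

\section{Introduction}

Given graphs $G$ and $F$, the notation $G\to(F)_r$ means that, however the edges of $G$ are colored with $r$ colors, some copy of $F$ receives a single color. The Ramsey number $R(k;r)$ is the order of the smallest complete graph with this property for $F=K_k$.

Must a graph $G$ with $G\to(K_k)_r$ contain a large clique? The question goes back to Erd\H os and Hajnal~\cite{EH}. Folkman~\cite{Fo} showed for two colors, and Ne\v set\v ril and R\"odl~\cite{NR} for any number of colors, that $G$ need not even contain $K_{k+1}$. Hence the \emph{Folkman number}
\[
 f(k;r)=\min\bigl\{|V(G)|\colon\ G\to(K_k)_r\ \text{ and }\ G\not\supseteq K_{k+1}\bigr\}
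\]
is finite. Their constructions give bounds of tower type, which were much later reduced to doubly exponential ones (see~\cite{RRS2}).

Write $R=R(k;r)$. Clearly $f(k;r)\ge R$, and it is classical that $R\le r^{rk}$ (see~\cite{GG}). R\"odl, Ruci\'nski, and Schacht~\cite{RRS} proved that, for an absolute constant $c$ and all $r\ge2$ and $k\ge3$,
\begin{equation}\label{eq:RRS}
 f(k;r)\le k^{400k^4}R^{40k^2}\le 2^{c(k^4\log k+k^3r\log r)}.
\end{equation}
Their main tool was the hypergraph container theorem of Saxton and Thomason~\cite{ST} and of Balogh, Morris, and Samotij~\cite{BMS}. By means of a more efficient container theorem, Balogh and Samotij~\cite{BS} then obtained $f(k;r)\le(CkrR)^{21k^2}$ with an absolute constant $C$. We prove the following bound from first principles.

\begin{theorem}\label{thm:main}
If $r\ge2$ and $k\ge3$ are integers, then
\[
 f(k;r)\le R^{20k^2}\le 2^{20k^3r\log r}.
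\]
In particular, \eqref{eq:RRS} holds with $c=400$.
\end{theorem}

The outer plan of the proof is that of Nenadov and Steger~\cite{NS} and of~\cite{RRS}. We find a small family of dense graphs such that every graph sharing an edge with each of them is Ramsey for $K_k$. A random graph, with its few copies of $K_{k+1}$ destroyed, does share an edge with each of them.

The simplification lies in the construction of the family, which is where container theorems were needed. To a set $S$ of colored edges we attach the shortest fractional cover of the monochromatic cliques that makes no use of $S$, with length measured in a weighted Euclidean norm. If this cover relies heavily on some colored edge, then adding that edge to $S$ makes the shortest cover noticeably longer (Claim~\ref{cl:exchange}). As the length is bounded, this can happen only a few times.

\begin{remark}
The proof of $f(k;r)\le R^{20k^2}$ uses no tools beyond the inequalities of Markov and Cauchy--Schwarz and the existence of a shortest vector in a closed convex set. It needs no container algorithm, no induction on the uniformity of a hypergraph, and neither the FKG inequality nor Janson's inequality. Short proofs of container theorems have appeared in~\cite{BDTT,CC,CS,NP}. In Remark~\ref{rem:compare} we compare our argument with these and list the ideas it borrows.
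\end{remark}

Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:hyper} comments briefly on hypergraphs. We identify a graph on $[n]=\{1,\dots,n\}$ with its edge set, and write $\log$ and $\ln$ for the binary and the natural logarithm.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $r\ge2$ and $k\ge3$. We shall use the crude bounds
\begin{equation}\label{eq:R}
 R>r\qquad\text{and}\qquad R>(k-1)^2\ge\tbinom k2 .
\end{equation}
For the first, color each pair in $[r]$ by its smaller element. For the second, give one color to $k-1$ disjoint copies of $K_{k-1}$ and another to all edges between them. In particular, $R\ge5$. Set
\[
 n=R^{9(k+1)(k+2)},\qquad q=R^{2}n^{-\frac2{k+1}},\qquad\text{and}\qquad p=R^{-2}n^{-\frac2{k+2}}.
\]
Then $p=R^{14}q$, and we define the positive integer
\begin{equation}\label{eq:m}
 m=R^4qn^2=R^{-10}pn^2.
\end{equation}
Call a graph on $[n]$ \emph{dense} if it has at least $n^2/(2R^2)$ edges. Our first lemma is a routine application of the deletion method.

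\begin{lemma}\label{lem:hit}
For every family $\cD$ of at most $n^{3m}$ dense graphs there is a $K_{k+1}$-free graph on $[n]$ that shares an edge with every member of $\cD$.
\end{lemma}

\begin{proof}
Let $\Gamma$ contain each pair in $[n]$ independently with probability $p$. Since $\binom{k+1}2=1+\frac{(k+2)(k-1)}2$, the expected number of copies of $K_{k+1}$ in $\Gamma$ is at most
\[
 \frac{n^{k+1}p^{\binom{k+1}2}}{24}
 =\frac{pn^2}{24}\Bigl(np^{\frac{k+2}2}\Bigr)^{k-1}
 =\frac{pn^2}{24}R^{-(k+2)(k-1)}
 \overset{\eqref{eq:m}}{\le}\frac m{24}.
\]
So the probability that there are more than $m$ copies is less than $1/2$. Next, for each $D\in\cD$, Markov's inequality gives
\[
 \PP\bigl(|\Gamma\cap D|\le m\bigr)\le 2^m\,\EE\,2^{-|\Gamma\cap D|}
 =2^m\Bigl(1-\frac p2\Bigr)^{|D|}
 \overset{\eqref{eq:m}}{\le}2^m\exp\Bigl(-\frac{R^8m}4\Bigr).
\]
From $(k+1)(k+2)\le5(k-1)^2<5R$ we get $\ln n\le45R^2$. As $R\ge5$, the sum of these probabilities over $\cD$ is at most $\bigl(2\exp(135R^2-R^8/4)\bigr)^m<1/2$.

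Thus some $\Gamma$ has at most $m$ copies of $K_{k+1}$ and more than $m$ edges in every $D\in\cD$. Delete one edge from each copy of $K_{k+1}$.
\end{proof}

The second lemma supplies the family to which the first will be applied.

\begin{lemma}\label{lem:family}
There is a family $\cD$ of at most $n^{3m}$ dense graphs such that every graph $G$ on $[n]$ that shares an edge with every member of $\cD$ satisfies $G\to(K_k)_r$.
\end{lemma}

Lemma~\ref{lem:family} is proved in the two subsections below. The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:hit} and~\ref{lem:family} give $f(k;r)\le n$, and $n\le R^{20k^2}$ because $9(k+1)(k+2)\le20k^2$ for $k\ge3$. The remaining inequalities, including those in~\eqref{eq:RRS}, follow from $R\le r^{rk}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:family} -- shortest covers}\label{sec:covers}

In this subsection $X$ is an arbitrary finite set and $\cQ$ is a family of nonempty subsets of $X$. A subset of $X$ is \emph{independent} if it contains no member of $\cQ$. We equip the real functions on the subsets of $X$ with the inner product and norm
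\[
 \langle g,g'\rangle=\sum_{L\subseteq X}q^{|L|}g(L)g'(L),\qquad \|g\|^2=\langle g,g\rangle .
\]
Such a function $g$ is a \emph{cover} if
\[
 g(\emptyset)=0\qquad\text{and}\qquad\sum_{L\subseteq Q}g(L)\ge1\quad\text{for every }Q\in\cQ .
\]
Negative values are allowed. We say that $g$ \emph{avoids} a set $S\subseteq X$ if $g(L)=0$ whenever $L\cap S\ne\emptyset$.

Let $S$ be independent. Every $Q\in\cQ$ has an element outside $S$, so the function equal to $1$ on the singletons outside $S$ and to $0$ elsewhere is a cover avoiding $S$. The covers avoiding $S$ therefore form a nonempty closed convex set. Let $g_S$ be its unique element of smallest norm. By the example just given,
\begin{equation}\label{eq:budget}
 \|g_S\|^2\le q|X| .
\end{equation}
We measure how much $g_S$ relies on an element $x\in X$ by the \emph{load}
\[
 \lambda_S(x)=\sum_{L\ni x}q^{|L|-1}g_S(L)^2 .
\]
The sets containing $x$ contribute only $q\lambda_S(x)$ to $\|g_S\|^2$. The key point is that doing without them costs at least $\lambda_S(x)$.

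\begin{claim}\label{cl:exchange}
If $x\notin S$ and $S\cup\{x\}$ is independent, then
\[
 \lambda_S(x)\le\|g_{S\cup\{x\}}\|^2-\|g_S\|^2 .
\]
\end{claim}

\begin{proof}
Write $g=g_S$ and $g'=g_{S\cup\{x\}}$, and define $\tilde g$ by
\[
 \tilde g(L)=g(L)\quad\text{and}\quad\tilde g(L\cup\{x\})=g'(L)-g(L)\qquad\text{for all }L\subseteq X\setminus\{x\}.
\]
Then $\tilde g(\emptyset)=0$, and $\tilde g$ avoids $S$ because $g$ and $g'$ do. Let $Q\in\cQ$. If $x\notin Q$, then $\tilde g$ agrees with $g$ on the subsets of $Q$. If $x\in Q$, then, since $g'$ avoids $\{x\}$,
\[
 \sum_{L\subseteq Q}\tilde g(L)=\sum_{L\subseteq Q\setminus\{x\}}g'(L)=\sum_{L\subseteq Q}g'(L)\ge1 .
\]
Hence $\tilde g$ is a cover avoiding $S$, and so $\|g\|^2\le\|\tilde g\|^2$. Canceling the terms indexed by sets not containing $x$ and dividing by $q$, we obtain
\[
 \lambda_S(x)\le\sum_{L\not\ni x}q^{|L|}\bigl(g'(L)-g(L)\bigr)^2\le\|g'-g\|^2 .
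\]
The segment from $g$ to $g'$ consists of covers avoiding $S$, so $g$ is its shortest vector and $\langle g,g'-g\rangle\ge0$. Consequently,
\[
 \|g'-g\|^2=\|g'\|^2-\|g\|^2-2\langle g,g'-g\rangle\le\|g'\|^2-\|g\|^2 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:small}
Let $\delta>0$. Every independent set $I$ has a subset $S$ such that $|S|\le q|X|/\delta$ and $\lambda_S(x)\le\delta$ for all $x\in I$.
\end{cor}

\begin{proof}
Choose $S\subseteq I$ maximizing $\|g_S\|^2-\delta|S|$. The empty set shows that the maximum is nonnegative, so $\delta|S|\le q|X|$ by~\eqref{eq:budget}. For $x\in I\setminus S$, Claim~\ref{cl:exchange} and the choice of $S$ give $\lambda_S(x)\le\delta$. For $x\in S$ the load is zero.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:family} -- the dense graphs}

We apply the above to the set $X=\binom{[n]}2\times[r]$ of \emph{colored edges}. The family $\cQ$ consists of the monochromatic copies of $K_k$, that is, of the sets $\binom A2\times\{i\}$ with $A\in\binom{[n]}k$ and $i\in[r]$. Put $\delta=1/(2R^3)$. For an independent set $S$, define the graph
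\[
 D_S=\Bigl\{e\in\tbinom{[n]}2\colon\ \lambda_S\bigl((e,i)\bigr)>\delta\ \text{ for every }i\in[r]\Bigr\}.
\]

\begin{claim}\label{cl:dense}
For every independent set $S$, the graph $D_S$ is dense.
\end{claim}

\begin{proof}
For each pair $e\notin D_S$ choose one colored edge $(e,i)$ of load at most $\delta$, and let $T$ be the set of the chosen colored edges. Let $\cL$ be the family of nonempty sets $L\subseteq T$ whose vertex set $V(L)$ has at most $k$ elements. Writing $g=g_S$, we have
\begin{equation}\label{eq:light}
 \sum_{L\in\cL}q^{|L|-1}g(L)^2\le\sum_{x\in T}\lambda_S(x)\le\frac{\delta n^2}2=\frac{n^2}{4R^3}.
\end{equation}

Consider a set $U$ of $R$ vertices. If $U$ spans no edge of $D_S$, then $T$ colors all pairs in $U$, and by the definition of $R$ there is a $Q\in\cQ$ with $Q\subseteq T$ and $V(Q)\subseteq U$. The Cauchy--Schwarz inequality, with all sums taken over the nonempty $L\subseteq Q$, gives
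\[
 1\le\Bigl(\sum_Lg(L)\Bigr)^2\le\sum_LR^{-|L|}\cdot\sum_LR^{|L|}g(L)^2\le2\sum_LR^{|L|}g(L)^2,
\]
because $\sum_LR^{-|L|}=(1+1/R)^{\binom k2}-1<2$ by~\eqref{eq:R}. Thus every $R$-element set $U$ satisfies
\begin{equation}\label{eq:local}
 1\le\bigl|D_S\cap\tbinom U2\bigr|+2\sum_{L\in\cL,\ V(L)\subseteq U}R^{|L|}g(L)^2 .
\end{equation}

Now choose $U$ uniformly at random. It contains any given $v$ vertices with probability at most $(R/n)^v$. If $L\in\cL$ has $v$ vertices, then $2\le v\le k$ and
\[
 |L|-1\le\binom v2-1=\frac{(v-2)(v+1)}2\le(v-2)\,\frac{k+1}2 .
\]
Since $(R/n)^{2/(k+1)}\le q/R$, it follows that
\begin{equation}\label{eq:spread}
 \PP\bigl(V(L)\subseteq U\bigr)\le\Bigl(\frac Rn\Bigr)^v\le\frac{R^2}{n^2}\Bigl(\frac qR\Bigr)^{|L|-1}.
\end{equation}
Taking expectations in~\eqref{eq:local}, we conclude that
\[
 1\le\frac{R^2}{n^2}|D_S|+\frac{2R^3}{n^2}\sum_{L\in\cL}q^{|L|-1}g(L)^2
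 \overset{\eqref{eq:light}}{\le}\frac{R^2}{n^2}|D_S|+\frac12,
\]
that is, $|D_S|\ge n^2/(2R^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Let $\cD$ consist of the graphs $D_S$ with $S$ independent and $|S|\le m$. They are dense by Claim~\ref{cl:dense}. By~\eqref{eq:R} we have $|X|\le Rn^2/2$, so $|\cD|\le(|X|+1)^m\le n^{3m}$.

Suppose that a graph $G$ on $[n]$ has an $r$-coloring $\varphi$ with no monochromatic $K_k$. Then $I=\{(e,\varphi(e))\colon e\in G\}$ is independent. The set $S\subseteq I$ provided by Corollary~\ref{cor:small} satisfies
\[
 |S|\le q|X|/\delta\le R^4qn^2=m,
\]
so $D_S\in\cD$. Every edge $e$ of $G$ has load at most $\delta$ in the color $\varphi(e)$, and hence $G$ shares no edge with $D_S$.
\end{proof}

\begin{remark}\label{rem:compare}
The reduction to a small family of dense graphs and the averaging over $R$-element sets come from~\cite{NS,RRS}. Obtaining a Folkman graph by deleting edges from a random graph goes back to Frankl and R\"odl~\cite{FR}.

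Corollary~\ref{cor:small} is a statement of container type, in the tradition of Kleitman and Winston~\cite{KW}: the small set $S$ determines the superset $\{x\colon\lambda_S(x)\le\delta\}$ of $I$. The closest earlier work is that of Campos and Samotij~\cite{CS}. From it we take two ideas: describing a container by a cheap cover, and bounding $|S|$ by letting each of its elements move a bounded potential. Covers with weights $q^{|L|}$ and their fractional versions were studied by Kahn and Kalai~\cite{KK} and by Talagrand~\cite{Ta}, with linear rather than quadratic cost. Euclidean norms and convexity were applied to containers in~\cite{BS}, there for degree measures. The norm dual to ours is essentially the second moment quantity in Janson's inequality, a version of which is central to~\cite{ACDFM}.

What is new here, to our knowledge, is the use of the shortest cover as the potential, together with Claim~\ref{cl:exchange}. The proofs in~\cite{BMS,BS,NP,ST} lower the uniformity of a hypergraph step by step while controlling its codegrees. The non-algorithmic proof in~\cite{BDTT} has an unfavorable dependence on the uniformity, which here is $\binom k2$. Of the two algorithms in~\cite{CS}, the first maintains a cover while controlling the weights of its links. The second analyzes a hard-core model, and its conclusion must then be converted into a combinatorial one, by Janson's inequality or by a switching argument as in Campos and Cheng~\cite[Lemma~3.3]{CC}. In our proof the potential is the squared norm of the very cover that Claim~\ref{cl:dense} needs. There is thus no invariant to maintain and nothing to convert, and all $r$ colors are handled at once.
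\end{remark}

\section{A comment on hypergraph Folkman numbers}\label{sec:hyper}

The authors of~\cite{RRS} also raise the corresponding problem for $h$-uniform hypergraphs. Subsection~\ref{sec:covers} makes no reference to graphs, and the rest of our proof is governed by two exponents: $\frac2{k+1}$ in~\eqref{eq:spread} and $\frac2{k+2}$ in Lemma~\ref{lem:hit}. We need $n$ raised to their difference to exceed a fixed power of $R$, which accounts for the factor $k^2$ in Theorem~\ref{thm:main}. For $h$-uniform cliques the two exponents become
\[
 \frac{k-h}{\binom kh-1}\qquad\text{and}\qquad\frac{k+1-h}{\binom{k+1}h-1}.
\]
We therefore expect that, for fixed $h$, the same argument bounds the hypergraph Folkman number by the hypergraph Ramsey number raised to a polynomial in $k$. We do not carry out this extension here.

\end{document}
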